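\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\AA{\mathcal A}
\def\BB{\mathcal B}
\def\EE{\mathcal E}
\def\FF{\mathcal F}
\def\II{\mathcal I}
\def\OO{\mathcal O}
\def\PP{\mathcal P}
\def\cS{\mathcal S}
\def\TT{\mathcal T}
\def\WW{\mathcal W}
\def\pt{\mathrm{pt}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Wall Crossings via Objects of Phase Zero]{Bridgeland Stability on $\P^3$ - Wall Crossings via Objects of Phase Zero}
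\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schmidt's theorem that the moduli space of stable sheaves on $\P^3$ with class $i\ch(\OO(m))-j\ch(\OO(n))$ is connected by Bridgeland wall crossing to a smooth projective variety. The proof looks at just two stability conditions, at which the class has phase zero and linear inequalities control all Jordan-H\"older factors. The same method recovers his description of the wall crossings for twisted cubics, without assuming the theorem of Piene and Schlessinger.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bridgeland's stability conditions \cite{Bri07} allow one to study a moduli space of sheaves by crossing walls until it turns into a simpler space. Schmidt carried this out on $\P^3$ in \cite{Sch20}, using the stability conditions of \cite{BMT14, MacE14, BMS16}. These depend on parameters $\alpha>0$, $\beta\in\R$, and $s>0$. We fix an arbitrary $s$ and regard the $(\alpha,\beta)$ half-plane as a subset of $\Stab(\P^3)$. The purpose of this article is to give a short proof of his main theorem.

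\begin{thm}[{\cite[Theorems 1.1 and 7.1]{Sch20}}]
\label{thm:main}
Let $n<m$ and $i,j>0$ be integers, and put $v=i\ch(\OO(m))-j\ch(\OO(n))$. If $(v_0,v_1,v_2)$ is primitive in $\Z\oplus\Z\oplus\frac12\Z$, then the half-plane contains a path $\gamma\colon[0,1]\to\Stab(\P^3)$ along which objects of class $v$ behave as follows.
\begin{enumerate}
\item No object is semistable at $\gamma(0)$.
\item The first wall is the one where $\OO(m)$ and $\OO(n)[1]$ have equal phase. The moduli space just beyond it is smooth, irreducible, and projective.
\item If $i\geq j$, then all semistable objects at $\gamma(1)$ are stable, and they are precisely the slope stable sheaves.
\end{enumerate}
\end{thm}

The space in (2) parametrizes representations of a Kronecker quiver and, as in \cite{Sch20}, it is allowed to be empty. If $i=j$, primitivity forces $(v_0,v_1)=(0,1)$, and slope stability then amounts to being pure of dimension two.

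Schmidt's principal example is the class of a twisted cubic. We reprove his result in this case as well. Below, $P$ is a point and $V$ is a plane.

\begin{thm}[{\cite[Theorems 1.2 and 7.2]{Sch20}}]
\label{thm:cubics}
For $v=(1,0,-3,5)$ the path can be chosen to meet exactly three walls. The strictly semistable objects on them are extensions of the pairs
\[
\bigl(\OO(-2)^{\oplus3},\OO(-3)^{\oplus2}[1]\bigr),\qquad
\bigl(\II_P(-1),\OO_V(-3)\bigr),\qquad
\bigl(\OO(-1),\II_{P/V}(-3)\bigr).
\]
The moduli spaces after these walls are the following.
\begin{enumerate}
\item A smooth projective variety $M_1$, in which twisted cubics form an open subset.
\item A transversal union $M_2\cup M_2'$. Here $M_2$ is the blow up of $M_1$ along a copy of the flag variety $\{P\in V\}$, and $M_2'$ is a $\P^9$-bundle over $\P^3\times(\P^3)^\vee$. They meet in the exceptional divisor, which consists of plane cubics with a spatial embedded point at a singularity. Outside a second copy of the flag variety, disjoint from $M_2$, the points of $M_2'$ are non-planar schemes made of a plane cubic and a possibly embedded point.
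\item The Hilbert scheme $\Hilb=\Hilb^{3t+1}(\P^3)=M_2\cup M_3'$, where $M_3'$ is the blow up of $M_2'$ along the second flag variety. The exceptional divisor consists of the planar schemes.
\end{enumerate}
\end{thm}

The two components of $\Hilb$ were found in \cite{PS85}, and the blow up $M_2\to M_1$ in \cite{EPS87}. Schmidt relies on \cite{PS85}. Xia \cite{Xia18} removed this dependence through the deformation theory of complexes, while taking the walls from \cite{Sch20}. The appendix of \cite{HSS19} contains another proof of the result of \cite{PS85}. Chambers of stable sheaves for more general classes are studied by asymptotic methods in \cite{JM19, JLMM25}.

\subsection{Ingredients}

The original proof of Theorem \ref{thm:main} first determines the smallest wall in tilt stability, using a quadratic inequality and a heart coming from an exceptional collection. It then shows that a largest wall exists, transfers the results to Bridgeland stability by a comparison theorem, and identifies the moduli space by deformation theory and \cite{PT19}.

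We work directly at points where the central charge of $v$ is real. Put $a=\beta-\alpha$ and $b=\beta+\alpha$. The semistable objects of phase zero form an abelian category, and their classes have the form
\[
x\,e^{bH}-y\,e^{aH}-z\,\pt,\qquad x,y,z\geq0.
\]
At $(a,b)=(n,m)$ the class $v$ has $z=0$. The only simple objects with $z=0$ turn out to be $\OO(m)$ and $\OO(n)[1]$, and this gives the first wall. If instead the interval $(a,b)$ contains a Farey neighbor of $v_1/v_0$, then $v$ cannot be decomposed except by splitting off points, and this gives the stable sheaves. No wall in tilt stability enters the argument. Apart from the existence of the stability conditions, which the statement presupposes, we quote the classical Bogomolov inequality, the tilt stability of line bundles, and King's quiver moduli. Schmidt's comparison theorem for general threefolds is neither used nor reproved.

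Several of the ideas have appeared before. The coordinates $(a,b)$ and the positivity of $x,y,z$ are a special case of Li's reduced stability conditions \cite[Theorem 1.3(5)]{Li25}. Our derivation uses slope estimates of Maciocia and Piyaratne \cite[Proposition 3.1]{MP15}, who also studied these simple objects. Moving a stable factor into a region where it cannot exist is Schmidt's idea \cite[Theorem 5.1]{Sch20}, and Lemma \ref{lem:side} is a variant of his Lemma 6.2. Minimality of the twisted degree is exploited in \cite[Section 7.2]{BMT14}. Related choices of rational slopes are used on surfaces in \cite{MacA14, CH15}.

\subsection{Organization of the Article}

Section \ref{sec:basic} describes the objects of phase zero. Section \ref{sec:first} treats the first wall, and Section \ref{sec:sheaves} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:cubics} is needed only for Theorem \ref{thm:cubics}.

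\subsection{Notation}

We work over $\C$. Semistable objects of a given class are counted up to even shifts. The \emph{slopes} of a sheaf are those of its Harder-Narasimhan factors, where the torsion subsheaf is a single factor of slope $+\infty$.
\begin{center}
\begin{tabular}{r l}
$\ch(E)$ & the class of $E\in D^b(\P^3)$, viewed in $\R^4$\\
$\mu$ & the slope $\ch_1/\ch_0$\\
$d_t$ & the twisted degree $\ch_1-t\ch_0$\\
$e_t$ & the vector $e^{tH}=(1,t,t^2/2,t^3/6)$\\
$\pt$ & the class $(0,0,0,1)$ of a point\\
$\ch^\beta$ & the twisted Chern character $e^{-\beta H}\cdot\ch$
\end{tabular}
\end{center}

\section{Stability Conditions and Objects of Phase Zero}
\label{sec:basic}

\subsection{The Construction}

We write points of the half-plane as $p=(a,b)$ with $a<b$, so that $\alpha=\frac{b-a}2$ and $\beta=\frac{a+b}2$. Define
\[
\ell_p=\ch_2^\beta-\frac{\alpha^2}2\ch_0,\qquad
\delta_p=\ch_3^\beta-\frac{\alpha^2}6d_\beta,\qquad
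Z_p=-\delta_p+s\alpha^2d_\beta+\sqrt{-1}\,\ell_p .
\]
All computations will follow from
\[
2\ell_p(e_t)=(t-a)(t-b),\qquad 6\delta_p(e_t)=(t-a)(t-b)(t-\beta).
\]
For example, for any real numbers $x,y,m,n$,
\begin{equation}
\label{eq:delta}
\ell_p(xe_m-ye_n)=0\quad\Longrightarrow\quad 6\delta_p(xe_m-ye_n)=x(m-a)(m-b)(m-n).
\end{equation}

The heart $\Coh^\beta$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that $H^{-1}(E)$ has slopes $\leq\beta$ and $H^0(E)$ has slopes $>\beta$. On it $d_\beta\geq0$, and the tilt slope is $\nu=\ell_p/d_\beta$, with $\nu=+\infty$ if $d_\beta=0$. There is a torsion pair $(\TT_p,\FF_p)$ in $\Coh^\beta$. An object lies in $\TT_p$ if all its nonzero quotients have $\nu>0$, and in $\FF_p$ if all its nonzero subobjects have $\nu\leq0$. Put $\AA_p=\langle\FF_p[1],\TT_p\rangle$. This heart does not depend on $s$.

\begin{thm}
\label{thm:known}
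\begin{enumerate}
\item \textup{(\cite{Bog78})} A torsion free slope semistable sheaf $F$ satisfies $\ch_1^2\geq2\ch_0\ch_2$. Equivalently,
\begin{equation}
\label{eq:bog}
2\ell_p(F)\leq\rk(F)(\mu(F)-a)(\mu(F)-b).
\end{equation}
\item \textup{(\cite[Proposition 7.4.1]{BMT14})} The objects $\OO(k)$ for $k>\beta$ and $\OO(k)[1]$ for $k<\beta$ are $\nu$-stable.
\item \textup{(\cite{BMT14, MacE14}, \cite[Section 8]{BMS16})} For every $s>0$, the pair $\sigma_p=(\AA_p,Z_p)$ is a stability condition with the support property, and it depends continuously on $p$.
\end{enumerate}
\end{thm}

The support property says that $\|\ch(E)\|/|Z_p(E)|$ is bounded on $\sigma_p$-semistable objects. Continuity implies that the largest and smallest phases of a nonzero object vary continuously with $p$, uniformly in the object.

\subsection{The Cone of Classes}

Let $\PP_p$ be the slicing of $\sigma_p$, and set
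\[
\BB_p=\PP_p(0)=\{E\in\AA_p[-1]:\ell_p(E)=0\},\qquad
\cS_p=\{F\in\FF_p:\ell_p(F)=0\}\subset\BB_p .
\]
The category $\BB_p$ is abelian of finite length and closed under extensions. Its simple objects are the stable ones. By Theorem \ref{thm:known}(2), it contains $\OO(b)$ if $b\in\Z$, and $\OO(a)[1]$ if $a\in\Z$. It also contains $T[-1]$ for every zero dimensional sheaf $T$. We call these the \emph{point objects}.

\begin{lem}
\label{lem:gap}
If $K\in\TT_p$, then $H^0(K)$ has slopes $>b$. If $G\in\FF_p$, then $H^{-1}(G)$ has slopes $\leq a$. If $G\in\cS_p$, then in addition $H^0(G)$ has slopes $\geq b$.
\end{lem}

\begin{proof}
The last Harder-Narasimhan factor $Q$ of $H^0(K)$ is a quotient of $K$ in $\Coh^\beta$. Unless it is torsion, we have $\ell_p(Q)>0$ and $\mu(Q)>\beta$, so $\mu(Q)>b$ by \eqref{eq:bog}. The third claim follows in the same way, because all quotients of $G\in\cS_p$ have $\ell_p\geq0$. If $F$ is the first Harder-Narasimhan factor of $H^{-1}(G)$, then $F[1]\subset G$. Thus $\ell_p(F)\geq0$ and $\mu(F)\leq\beta$, and \eqref{eq:bog} gives $\mu(F)\leq a$.
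\end{proof}

\begin{lem}
\label{lem:cone}
Every $E\in\BB_p$ has a subobject $F\in\cS_p$ such that $E/F$ is a point object, and
\[
\ch(E)=xe_b-ye_a-z\,\pt\qquad\text{with } x,y,z\geq0.
\]
For $a<t<b$ we have $d_t(E)\geq0$, with equality only for point objects.
\end{lem}

\begin{proof}
There is a triangle $F\to E\to T[-1]$ with $F\in\FF_p$ and $T\in\TT_p$. Since $\ell_p(F)\leq0\leq\ell_p(T)$ and $\ell_p(E)=0$, both numbers vanish. By the definition of $\TT_p$ we get $d_\beta(T)=0$. Hence $H^0(T)$ has dimension at most one, and $H^{-1}(T)$ is zero or semistable of slope $\beta$. Now
\[
0=\ell_p(T)=\ch_2(H^0(T))-\ell_p(H^{-1}(T))
\]
and \eqref{eq:bog} show that $T$ is a zero dimensional sheaf.

The vectors $e_b$, $e_a$, $\pt$ form a basis of $\ker\ell_p$, and the coefficients of $\ch(E)$ are
\[
x=\frac{d_a(F)}{b-a},\qquad y=\frac{d_b(F)}{b-a},\qquad z=-\delta_p(E).
\]
Lemma \ref{lem:gap} gives $x,y\geq0$. Since $Z_p(E)=z+s\alpha^2d_\beta(E)\geq0$ for all $s>0$, we also have $z\geq0$. Finally, $d_t(E)=(b-t)x+(t-a)y$. If this vanishes, then $x=y=0$, so $d_\beta(F)=0$ and $F=0$.
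\end{proof}

The coefficients $x,y,z$ are additive. If one of them vanishes on $E$, it therefore vanishes on all subquotients of $E$.

\subsection{Moving the Stability Condition}

The category $\BB_p$ determines stability near $p$. This principle is standard (compare \cite[Section 9]{Bri08}), and we include a proof.

\begin{lem}
\label{lem:local}
Let $w$ be a class with $Z_p(w)\in\R_{>0}$. For all $p'$ close to $p$, the $\sigma_{p'}$-semistable objects of class $w$ are the $E\in\BB_p$ of class $w$ such that
\[
\arg Z_{p'}(F)\leq\arg Z_{p'}(E)\qquad\text{for all } 0\neq F\subsetneq E\text{ in }\BB_p,
\]
where arguments are taken near zero. Stability corresponds to strict inequalities.
\end{lem}

\begin{proof}
Suppose the classes of some objects of $\PP_p((-\frac14,\frac14))$ add up to $w$. Their Harder-Narasimhan factors satisfy $|Z_p|\leq\sqrt2\,Z_p(w)$. By the support property, only finitely many classes, and hence finitely many phases, can occur in this way. So there is $0<\varepsilon<\frac14$ with the following property:
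\begin{equation}
\tag{$*$}
\text{objects of $\PP_p((-\varepsilon,\varepsilon))$ whose classes add up to $w$ lie in $\BB_p$.}
\end{equation}
Take $p'$ so close to $p$ that all extremal phases, and the phase of $Z(w)$, change by less than $\varepsilon/2$. By $(*)$, a $\sigma_{p'}$-semistable object of class $w$ lies in $\BB_p$. It satisfies the inequalities, strictly if it is stable, because exact sequences in $\BB_p$ are exact in the heart $\PP_{p'}((-\frac12,\frac12])$.

Conversely, let $E\in\BB_p$ have class $w$. Refine its Harder-Narasimhan filtration at $p'$ to one with stable factors. By $(*)$ this is a filtration in $\BB_p$. If $E$ is not semistable, the first step violates the inequality. If $E$ is not stable, it violates the strict inequality.
\end{proof}

In particular, a simple object $F\in\BB_p$ stays stable near $p$. It lies in $\BB_{p'}$ for all nearby $p'$ with $\ell_{p'}(F)=0$.

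\begin{lem}
\label{lem:slide}
Let $E\in\BB_{(a,b)}$. If $\ch(E)\in\R e_b$, then $E\in\BB_{(a',b)}$ for all $a'<b$. If $\ch(E)\in\R e_a$, then $E\in\BB_{(a,b')}$ for all $b'>a$.
\end{lem}

\begin{proof}
The set of $a'<b$ with $E\in\BB_{(a',b)}$ is closed by continuity. At any of its points, the Jordan-H\"older factors of $E$ have $y=z=0$. Thus $\ell_{(a'',b)}$ vanishes on them for all $a''$, and the set is open as well. The second claim is proved in the same way.
\end{proof}

\section{The First Wall}
\label{sec:first}

Let $v=ie_m-je_n$, $p_0=(n,m)$, and $N=h^0(\OO(m-n))$. A representation of the Kronecker quiver with $N$ arrows is the same thing as a map
\begin{equation}
\label{eq:kron}
W_1\otimes\OO(n)\to W_0\otimes\OO(m),
\end{equation}
where $W_1,W_0$ are vector spaces. One of dimension $(j,i)$ is \emph{stable} if the dimension $(j',i')$ of every nonzero proper subrepresentation satisfies $ij'<ji'$. For coprime $i,j$ equality cannot occur, and the stable representations have a projective fine moduli space $K(j,i)$ by \cite{Kin94}. It is the quotient of an open subset of a vector space by a free action of $(\mathrm{GL}_j\times\mathrm{GL}_i)/\C^*$. So it is smooth and irreducible of dimension $Nij-i^2-j^2+1$, unless it is empty.

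\begin{thm}
\label{thm:first}
Assume $\gcd(i,j)=1$. Near $p_0$ the only wall for $v$ is the smooth curve on which $\OO(m)$ and $\OO(n)[1]$ have equal phase. There are no semistable objects on the side of smaller $\alpha$. On the other side the moduli space is $K(j,i)$.
\end{thm}

The main step is to find the possible Jordan-H\"older factors at $p_0$.

\begin{lem}
\label{lem:simples}
The simple objects of $\BB_{p_0}$ with $z=0$ are $\OO(m)$ and $\OO(n)[1]$.
\end{lem}

\begin{proof}
Each factor of $\OO(m)$ has class $xe_m$, where $x>0$ is its rank and hence an integer. So $\OO(m)$ is simple, and likewise $\OO(n)[1]$.

Let $F$ be simple of class $xe_m-ye_n$, and suppose that $x,y>0$. For $b$ slightly less than $m$, the linear equation
\[
x(m-a)(m-b)=y(n-a)(n-b)
\]
has a solution $a$ close to $n$. Then $\ell_{(a,b)}(F)=0$, so $F\in\BB_{(a,b)}$ by Lemma \ref{lem:local}. But $\delta_{(a,b)}(F)>0$ by \eqref{eq:delta}, contradicting Lemma \ref{lem:cone}. Thus $xy=0$.

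Suppose $y=0$. By Lemma \ref{lem:slide}, the object $F$ lies in $\BB_{(m-4,m)}$, as do $\OO(m)$ and $\OO(m-4)[1]$. There are no negative $\Ext$ groups between objects of this category. Moreover, $\Hom(F,\OO(m-4)[1])=0$, since all three coefficients of the image of such a map vanish. By Serre duality,
\[
\Ext^k(\OO(m),F)\cong\Ext^{2-k}(F,\OO(m-4)[1])^\vee=0\qquad\text{for }k\geq2.
\]
Therefore $\dim\Hom(\OO(m),F)\geq\chi(\OO(m),F)=x>0$. Both objects are simple in $\BB_{p_0}$, so $F\cong\OO(m)$.

If $x=0$, we work in $\BB_{(n,n+4)}$. Here $\Ext^k(F,\OO(n)[1])\cong\Ext^{2-k}(\OO(n+4),F)^\vee$ vanishes for $k\neq0,1$ for the same reasons. Since $\chi(F,\OO(n)[1])=y>0$, we get $F\cong\OO(n)[1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
The two objects of Lemma \ref{lem:simples} have no self-extensions, and $\Ext^1(\OO(m),\OO(n)[1])=H^2(\OO(n-m))=0$. Hence the objects of $\BB_{p_0}$ with $z=0$ are the extensions
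\[
0\to W_0\otimes\OO(m)\to E\to W_1\otimes\OO(n)[1]\to0,
\]
that is, the cones of the maps \eqref{eq:kron}. We have $\Hom(\OO(m),\OO(n)[k])=0$ for $k=0,1$, and $\Hom(\OO(n)[1],\OO(m))=0$. So morphisms of cones are the same as morphisms of representations, and subobjects correspond to subrepresentations.

Put $\omega(p)=\Im\bigl(Z_p(\OO(n)[1])\,\overline{Z_p(\OO(m))}\bigr)$. On the line $\beta=\frac{m+n}2$ the two central charges are complex conjugate, and
\[
\omega=\Bigl(\alpha^2-\frac{(m-n)^2}{4}\Bigr)\,\Re Z_p(\OO(m)).
\]
So $\omega=0$ and $\partial\omega/\partial\alpha>0$ at $p_0$. A subobject $F$ of dimension $(j',i')$ in an object of class $v$ satisfies
\[
\Im\bigl(Z_p(F)\,\overline{Z_p(v)}\bigr)=(ij'-ji')\,\omega(p).
\]
Now apply Lemma \ref{lem:local}. If $\omega<0$, every cone is destabilized by $\OO(m)^{\oplus i}$. If $\omega=0$, every cone is strictly semistable. If $\omega>0$, the semistable objects are the cones of stable representations, and they are stable.

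It remains to check this correspondence in families. Let $\EE$ be a perfect complex on $S\times\P^3$ whose fibers $E$ are such cones, and let $\pi$ be the projection to $S$. The complex $R\Gamma(E(-m))$ has cohomology $W_0$ in degree $0$, and none outside degrees $0$ and $2$. So $\WW_0=R^0\pi_*\EE(-m)$ is the lowest cohomology sheaf of $R\pi_*\EE(-m)$, is locally free, and commutes with base change. The cone of the evaluation map $\WW_0\boxtimes\OO(m)\to\EE$ has fibers $\OO(n)^{\oplus j}[1]$. By base change it equals $\WW_1\boxtimes\OO(n)[1]$ for a vector bundle $\WW_1$. We obtain a family of representations $\WW_1\boxtimes\OO(n)\to\WW_0\boxtimes\OO(m)$, and this construction is inverse to taking cones. Thus the two moduli functors are isomorphic.
\end{proof}

\section{The Chamber of Slope Stable Sheaves}
\label{sec:sheaves}

We first find the slope stable sheaves inside $\BB_p$, and then perturb $p$ to destabilize all other objects.

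\begin{prop}
\label{prop:sheaves}
Let $w$ be a class with $w_0\geq0$, $\ell_p(w)=0$, and $d_b(w)\geq0$. Suppose there are integers $k$ and $q>0$ such that $qw_1-kw_0=1$ and $a<k/q<b$. Then the objects of class $w$ in $\cS_p$ are precisely the slope stable sheaves of class $w$.
\end{prop}

\begin{proof}
Put $t=k/q$. Then $d_t$ takes values in $\frac1q\Z$, and $d_t(w)=\frac1q$. Consider any $E\in\Coh^\beta$ such that $H^{-1}(E)$ has slopes $\leq a$ and $H^0(E)$ has slopes $\geq b$. Each Harder-Narasimhan factor of these two sheaves contributes at least $\frac1q$ to $d_t(E)$, except that a factor of dimension at most one contributes zero.

By Lemma \ref{lem:gap} this applies to any $F\in\cS_p$ of class $w$. If $H^{-1}(F)\neq0$, then $H^0(F)$ also has positive rank, and $d_t(F)\geq\frac2q$. So $F$ is a sheaf. It has no nonzero subsheaf of dimension at most one, since that would have $\nu=+\infty$. Hence $F$ is pure and has a single Harder-Narasimhan factor. It is slope stable because $\gcd(w_0,w_1)=1$.

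Conversely, let $F$ be slope stable of class $w$. Since $\mu(F)\geq b$, we have $F\in\Coh^\beta$. Write $0\to K\to F\to G\to0$ with $K\in\TT_p$ and $G\in\FF_p$. Then $K$ is a sheaf, and
\[
0\to H^{-1}(G)\to K\to F\to H^0(G)\to0
\]
is exact. So $K$ has no nonzero subsheaf of dimension at most one, and $H^0(G)$ has slopes $\geq b$. By Lemma \ref{lem:gap} the first paragraph applies to both $K$ and $G$. If $K\neq0$, then $d_t(K)\geq\frac1q$. Also $0<\nu(K)<\infty$, whereas $\nu(F)=0$, so $G\neq0$. As $\nu(G)\leq0$, it is not a sheaf of dimension at most one, and $d_t(G)\geq\frac1q$. This contradicts $d_t(F)=\frac1q$. Hence $F=G\in\cS_p$.
\end{proof}

\begin{lem}
\label{lem:side}
Let $Z_p(w)\in\R_{>0}$. Suppose that each object of class $w$ in $\BB_p$ has at most one Jordan-H\"older factor that is not a point object. If $p'$ is close to $p$ and $\ell_{p'}(w)>0$, then the $\sigma_{p'}$-semistable objects of class $w$ are those in $\cS_p$, and all of them are stable.
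\end{lem}

\begin{proof}
We use Lemma \ref{lem:local}. Point objects have argument $0<\arg Z_{p'}(w)$. If $E\in\BB_p$ is not in $\cS_p$, then Lemma \ref{lem:cone} provides a nonzero point object as a quotient, and this destabilizes $E$. If $E\in\cS_p$, there is no such quotient, since $\Hom(E,T[-1])=0$ for $E,T\in\Coh^\beta$. By assumption every proper subobject of $E$ is then a point object, and $E$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $2v_2=(m+n)v_1-mnv_0$, primitivity means that $\gcd(v_0,v_1)=1$. In particular, $\gcd(i,j)=1$. Let $\gamma$ begin by crossing the wall of Theorem \ref{thm:first} from the empty side. This gives (1) and (2).

Now assume $v_0=i-j\geq0$. Let $b\geq m$ satisfy $d_b(v)=j(b-n)-i(b-m)>0$. The equation $\ell_{(a,b)}(v)=0$ reads
\[
\frac{n-a}{m-a}=\frac{i(b-m)}{j(b-n)}.
\]
The right hand side lies in $[0,1)$, so there is a unique solution $a\leq n$. These points $(a,b)$ form an arc $\Gamma$ starting at $p_0$. On $\Gamma$ we have $d_\beta(v)\geq d_b(v)>0$, and $\delta_p(v)\leq0$ by \eqref{eq:delta}. Thus $Z_p(v)\in\R_{>0}$. Since $\partial\ell_p(v)/\partial a=-d_b(v)/2$, decreasing $a$ makes $\ell_p(v)$ positive.

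Choose integers $k$ and $q>0$ with $qv_1-kv_0=1$, taking $k=m$ and $q=1$ if $v_0=0$. Then $t=k/q\geq m$. Indeed, for $v_0>0$ this follows from $d_m(v)=j(m-n)\geq\frac1q=d_t(v)$. Let $p_1\in\Gamma$ be any point with $b>t$. As $d_t(v)$ is the smallest positive value of $d_t$, Lemma \ref{lem:cone} shows that Lemma \ref{lem:side} applies at $p_1$. So does Proposition \ref{prop:sheaves}. We let $\gamma$ run alongside $\Gamma$, on the side where $\ell_p(v)>0$, and end close to $p_1$. This gives (3).
\end{proof}

\section{Twisted Cubics}
\label{sec:cubics}

Let $v=3e_{-2}-2e_{-3}=(1,0,-3,5)$. Then $\Gamma$ is the arc $ab=6$, $-2\leq b<0$. In this section we use three more general results.
\begin{itemize}
\item Bridgeland stability on $\P^3$ is open in families, and stable objects of a fixed class form an algebraic space of finite type \cite{PT19}.
\item The Hilbert scheme is isomorphic to the moduli space of the corresponding ideal sheaves \cite[Lemma B.5.6]{KPS18}.
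\item A birational morphism of smooth projective varieties, whose exceptional locus is irreducible and has smooth image, is the blow up of that image \cite{Moi67}, \cite[Theorem 1.1]{ESB89}.
\end{itemize}

\subsection{The Walls}

Both remaining walls come from the single point $p_2=(-6,-1)$ and the three objects
\[
L=\OO(-1),\qquad S=\OO_V(-3),\qquad T=\OO_P[-1].
\]
They are simple in $\BB_{p_2}$. Indeed, $L$ and $S$ lie in $\cS_{p_2}$ by Proposition \ref{prop:sheaves}, they have $d_{-2}=1$, and they admit no nonzero maps to or from point objects.

\begin{lem}
\label{lem:three}
Let $p\in\Gamma\setminus\{p_0\}$. Suppose $E\in\BB_p$ has class $v$ and at least two Jordan-H\"older factors that are not point objects. Then $p=p_2$, and the factors of $E$ are $L$, $S$, $T$ for some $V$ and $P$.
\end{lem}

\begin{proof}
We have $a<-3<-2<b$ and $d_{-2}(v)=2$. So there are exactly two such factors, and each lies in $\cS_p$ and has $d_{-2}=1$. If one has rank $r$, then $0\leq d_a=1+(-2-a)r$ gives $r\geq0$. Hence the ranks are $1$ and $0$. By Proposition \ref{prop:sheaves}, the factors are $\II_C(-1)$ and $\II_{C'/V}(k)$, with $\dim C\leq1$ and $C'$ finite.

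For the first factor, $d_b\geq0$ gives $b\leq-1$, and $\ell_p=0$ says that the one dimensional part of $C$ has degree $\frac12(7+b+6/b)$. For $-2<b\leq-1$ this number lies in $[0,1)$ and vanishes only at $b=-1$. So $p=p_2$ and $C$ is finite. For the second factor, $\ell_p=0$ now gives $k=-3$. Both $C$ and $C'$ are empty, since otherwise $\OO_C[-1]$ or $\OO_{C'}[-1]$ would map nontrivially to the corresponding simple factor. Finally, $v=\ch(L)+\ch(S)-\pt$ leaves exactly one factor $T$.
\end{proof}

By Lemma \ref{lem:side}, a path close to $\Gamma$ on the side $\ell_p(v)>0$ meets walls only near $p_0$ and $p_2$. On $\Gamma$ just beyond $p_0$ we have $\ell_p(\OO(-2))<0<\ell_p(\OO(-3)[1])$, so $\omega>0$. Thus the moduli space between $p_0$ and $p_2$ is $M_1=K(2,3)$. Beyond $p_2$ it is $\Hilb$, by Proposition \ref{prop:sheaves} with $k/q=-1$.

Near $p_2$ put $\theta(w)=\Im(Z_p(w)/Z_p(v))$. By Lemma \ref{lem:local}, a subobject destabilizes when $\theta>0$. The functions $\ell_p(L)=\frac12(a+1)(b+1)$ and $\ell_p(S)=-\frac12(7+a+b)$ are local coordinates at $p_2$. So are $\theta(L)$ and $\theta(S)$, because the Jacobian determinant between the two pairs is $Z_{p_2}(T)/Z_{p_2}(v)^3\neq0$. Our side of $\Gamma$ is given by $\theta(L)+\theta(S)=-\theta(T)>0$. We let the path cross $\theta(S)=0$ and then $\theta(L)=0$, so that the signs of $(\theta(L),\theta(S))$ are successively
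\[
(+,-),\qquad(+,+),\qquad(-,+).
\]
Call the three moduli spaces $M_1$, $M$, and $\Hilb$. The nonsplit extensions of $L$ and of $S$ by $T$ are $\II_P(-1)$ and $\II_{P/V}(-3)$, the latter only for $P\in V$. As $T$ cannot be a quotient of a stable factor, the strictly semistable objects on the two walls are as stated in Theorem \ref{thm:cubics}.

\subsection{The Stable Objects}

The set $U$ of simple objects of class $v$ in $\BB_{p_2}$ is common to all three spaces. Any other object $E$ has factors $L,S,T$. We will use $\Ext^1(L,S)=H^1(\OO_V(-2))=0$.

In the first chamber, $E$ is stable if and only if $L$ is its only simple quotient. Then $S$ is not a quotient of $\ker(E\to L)$, as it would otherwise be a quotient of $E$. So $S\subset E$, and the stable objects are the nonsplit extensions $0\to S\to E\to\II_P(-1)\to0$. The group $\Ext^1(\II_P(-1),S)=\Ext^2(\OO_P,S)$ is $\C$ if $P\in V$, and zero otherwise. Thus $\Phi_1=M_1\setminus U$ is a single $\mathrm{PGL}_4$-orbit, isomorphic to the flag variety.

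In the second chamber, $E$ is stable if and only if $T$ is its only simple subobject. Since then $L\subset E/T$, the stable objects are the nonsplit extensions $0\to\II_P(-1)\to E\to S\to0$. If $V=\{h=0\}$, then
\[
\Ext^1(S,\II_P(-1))=H^0(\II_P(3))/hH^0(\II_P(2))\cong\C^{10},
\]
and the class of a cubic $g$ corresponds to
\[
E(P,h,g)=\coker\bigl((g,h)\colon\OO(-4)\to\II_P(-1)\oplus\OO(-3)\bigr).
\]
These sheaves form a family over a $\P^9$-bundle $\Pi\to\P^3\times(\P^3)^\vee$, and $\Pi$ maps bijectively onto $M\setminus U$. If $h\nmid g$, then $E(P,h,g)$ is the ideal sheaf $h\II_P+(g)$. It defines a non-planar scheme made of a plane cubic and a possibly embedded point.

The last wall removes the objects with quotient $L$, which are those with $h\mid g$. This forces $P\in V$, and there is one such object for each flag. They form a flag variety $\Phi_2\subset\Pi$. The wall adds the objects containing $L$, which are the ideals of planar schemes. For these $E/L\cong\II_{P/V}(-3)$, so they are the ideals $(h)+f\II_P$ with $P\in V$ and $f$ a nonzero cubic form on $V$. In particular, all twisted cubics lie in $U$, which is open in each of the three spaces.

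\subsection{The Moduli Spaces}

We read off the local structure of $M$ from a space of resolutions. This approach was taken in \cite{FT04} for sheaves supported on cubic curves.

\begin{proof}[Proof of Theorem \ref{thm:cubics}]
\emph{The two components.} Consider the scheme of complexes
\[
\OO(-4)\xrightarrow{\left(\begin{smallmatrix}u\\ \tau\end{smallmatrix}\right)}
\OO(-3)^{\oplus3}\oplus\OO(-4)\xrightarrow{\left(\begin{smallmatrix}A&Q\\ c&h\end{smallmatrix}\right)}
\OO(-2)^{\oplus3}\oplus\OO(-3),
\]
where $u$ is a column of three independent linear forms with common zero $P$. Let $Y$ be the open subscheme where $h\neq0$, the rows of $A$ are linearly independent over $\C$, and the complex resolves a sheaf $E\in M$. If $\tau=0$, then $c=0$ and $A$ is the Koszul matrix of $u$ up to a change of basis. So the points with $\tau=0$ give exactly the sheaves $E(P,h,g)$, with $g=u^{\mathsf T}Q$. If $\tau\neq0$, then $E$ has a locally free resolution of length one. Hence $\Hom(\OO_{P'}[-1],E)=0$ for every point $P'$, and $E\in U$.

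The map $Y\to M$ is smooth by the infinitesimal lifting criterion. Indeed, $H^1(E(k))=0$ for $k=2,3$, so the generators lift along any infinitesimal deformation of $E$. The first syzygy sheaf has no $H^1$ in any twist, so the relations lift too. The last syzygy $\OO(-4)$ is rigid.

The equations of $Y$ are $Au=-\tau Q$ and $cu=-\tau h$. The entries of $u$ generate the ideal of $P$. So $Y$ is open in an affine bundle over the subscheme
\[
\tau\,Q(P)=0,\qquad\tau\,h(P)=0
\]
of the space of all $(u,\tau,Q,h)$. On that space $\tau$, $h(P)$, and the entries of $Q(P)$ are locally part of a coordinate system. Therefore $Y$ is the transversal union of the smooth varieties $Y'=\{\tau=0\}$ and $Y''=\{Q(P)=0,\ h(P)=0\}$. It follows that $M$ is the transversal union of two smooth components $M_2'=M\setminus U$ and $M_2=\overline U$. The bijection $\Pi\to M_2'$ is an isomorphism by Zariski's main theorem.

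The intersection $D=M_2\cap M_2'$ is given by $P\in V$ and $g\in H^0(\II_P^2(3))$. It is a $\P^6$-bundle over the flag variety, and it is disjoint from $\Phi_2$. Its points are the plane cubics singular at $P$ with a spatial embedded point there.

\emph{The last wall.} We construct a morphism from $\widetilde\Pi=\mathrm{Bl}_{\Phi_2}\Pi$ to $\Hilb$. By homogeneity we may fix $P=(0:0:0:1)$ and assume that $x_0$ appears in $h$. Division by $h$ shows that the points of $\Pi$ near $\Phi_2$ can be written uniquely as
\[
h=x_0+c_1x_1+c_2x_2-f(0,0,1)\,x_3,\qquad g=hx_3^2+f,
\]
where $f(x_1,x_2,x_3)$ is a cubic form. Here $\Phi_2=\{f=0\}$. On a chart $f=\epsilon\bar f$ of the blow up, consider the family of schemes defined by
\[
h\II_P+(g)+\bar f\II_P .
\]
This ideal sheaf is $h\II_P+(g)$ for $\epsilon\neq0$, and $(h)+\bar f\II_P$ for $\epsilon=0$. The Hilbert polynomial is constant and the base is reduced, so the family is flat. We obtain a bijective morphism from $\widetilde\Pi$ onto $M_3'=\Hilb\setminus U$, which takes the exceptional divisor onto the planar locus.

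Let $C\subset V$ be a planar scheme, so that $\II_{C/V}\cong\II_{P/V}(-3)$. Then
\[
\dim\Hom(\II_{C/V},\OO_C)\leq h^0(\OO_V(3))-1+\dim\Ext^1_V(\II_{P/V},\II_{P/V})=11.
\]
Hence the tangent space $\Hom(\II_C,\OO_C)$ has dimension at most $11+h^0(\OO_C(1))=15=\dim\widetilde\Pi$. Thus $\Hilb$ is smooth along the planar locus. It follows that $M_3'$ is smooth and isomorphic to $\widetilde\Pi$. It also follows that the closure of $U$ in $\Hilb$ avoids the planar locus. So this closure is $M_2$, which is therefore projective.

\emph{The second wall.} On $Y''$ we have $h=\lambda u$ for a unique nonzero row vector $\lambda$, and $c=-\tau\lambda$. Hence
\[
A\colon\ker\lambda\otimes\OO(-3)\to\OO(-2)^{\oplus3}
\]
is a subcomplex of the resolution. The quotient is the Koszul complex of $(h,\tau)$, which is exact for $\tau\neq0$. In that case the subcomplex represents $E$. For $\tau=0$ it resolves a sheaf $E'$ with
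\[
0\to\OO_V(-3)\to E'\to\II_P(-1)\to0.
\]
This sequence does not split, because $E'(2)$ is globally generated. So $E'$ is the point $(P,V)$ of $\Phi_1$. We have constructed a morphism $Y''\to M_1$. By descent along the smooth map $Y''\to M_2$, the identity of $U$ extends to a morphism $M_2\to M_1$. Its exceptional locus is the irreducible divisor $D$, with smooth image $\Phi_1$. Thus it is the blow up of $\Phi_1$.
\end{proof}

\end{document}
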